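# Sojourn Time in Multi-Tier Cellular Networks with Hysteresis: Exact Laws, Optimality, and the Value of Prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobile user is handed off only when another base station (BS) exceeds the serving one by a hysteresis margin $h$. The serving BS therefore depends on the past, and sojourn times are not chord lengths of a tessellation. We analyze this rule through a conservation law: the mean signal gain collected at handoffs per unit time does not depend on the handoff policy.

For a Brownian user with diffusion coefficient $D$, we prove that the mean sojourn time is exactly $h/(2\pi\alpha\lambda D)$, where $\alpha$ is the path-loss exponent. This holds in every multi-tier deployment of total density $\lambda$, whatever its geometry, powers and biases. No causal policy that stays within $h$ of the strongest BS has a lower handoff rate.

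For straight-line motion under correlated log-normal shadowing, we obtain a closed form and the same optimality property. These hold with explicit error bounds in Poisson networks, and for arbitrary deployments as the shadowing becomes strong. In that limit, we also show that perfect knowledge of the future reduces the number of handoffs by a factor of at most $\min\{e^{2h/\alpha},4\}$. The constant $4$ is sharp.

## I. Introduction

### A. Background and Related Work

The handoff rate and its reciprocal, the mean sojourn time, measure the signaling cost of mobility. For BSs forming a Poisson point process (PPP), the handoff rate was found in [1] for one tier and in [2] for several. Salehi and Hossain [3] obtained the multi-tier sojourn time distribution from the chord lengths of a weighted Voronoi tessellation. Recent work treats moving BSs [4] and nonstationary user populations [5]. All of these papers identify a handoff with the crossing of a cell boundary.

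Deployed networks use hysteresis instead (event A3 in [6]), and the resulting memory has been the obstacle to analysis. For two BSs, [7] gave level-crossing approximations and [8] gave a numerical recursion. Triggering and timers between macro and small cells were modeled in [9]. For a single-tier PPP, [10] studies the first handoff of a connection under a negative margin and leaves positive margins to future work. To our knowledge, no exact closed form has been available for the long-run handoff rate of an infinite planar network with hysteresis.

A second question is whether another rule could do much better. Handoff control was posed as a dynamic program in [11], and particular skipping schemes have been evaluated in Poisson networks [12]. Against an adversary, the best ratio of online to offline handoffs grows logarithmically with the number of overlapping coverage regions [13]. The benefit of foresight has also been measured by simulation [14]. These works do not give the optimum over all policies in a large stochastic network.

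Several of our tools are classical:

- The balance equation of Section III is a form of Doob's upcrossing argument and of the rate conservation law [16].
- The change of variables in Appendix B and the strong-shadowing regime come from the single-location analysis in [17].
- The moment estimate in Appendix C is familiar from the random energy model [18].
- Our limit process is that of Brown and Resnick [19], and Appendix E uses a version of the concurrence probability of [20].

### B. Contributions

- For Brownian mobility, we derive the exact handoff rate under hysteresis in an arbitrary multi-tier deployment. We prove that it is the minimum over all causal policies with the same signal guarantee (**Theorem 1**).
- For the network and motion of [3] with Gudmundson shadowing [15] added, we obtain both statements up to an explicit relative error. For strong shadowing, they become exact in every deployment with a density (**Theorem 2**).
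- In that regime, we bound what any predictive policy can gain, with a sharp universal constant (**Theorem 3**). We also identify the limiting joint law of the sojourn times (**Theorem 4**).

Section II describes the model and Section III the method. Section IV computes the drift of the serving signal. Section V contains the main results, Section VI gives examples, and Section VII concludes. The longer proofs are in the appendices.

## II. System Model and Notations

The BSs occupy distinct points $y_1,y_2,\dots$ of a locally finite set in $\mathbb R^2$. Each belongs to one of $K$ tiers. Tier $k$ has transmit power $P_k$ and bias $B_k$, and we put $u_i=\ln(B_kP_k)$ when BS $i$ is in tier $k$. We consider three kinds of deployment.

- A *regular* deployment is deterministic. The number of tier-$k$ BSs within distance $r$ of the origin is $(1+o(1))\pi\lambda_kr^2$, with $0<\lambda_k<\infty$. Lattices and almost all realizations of a PPP are regular.
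- A *stationary* deployment is an almost surely nonempty stationary marked point process with finite tier intensities $\lambda_k$. It is independent of the motion and the shadowing.
- A *Poisson* deployment is a stationary one whose tiers are independent PPPs.

Let $\lambda=\sum_k\lambda_k$. In all cases the number $n(r)$ of BSs within distance $r$ is almost surely $O(r^2)$. For stationary deployments this follows from the ergodic theorem.

The user is at $x(t)$, with $x(0)=0$. The logarithm of the biased power received from BS $i$ is
$$X_i(t)=u_i-\alpha\ln r_i(t)+\xi_i(t),\qquad r_i(t)=\|x(t)-y_i\|. \tag{1}$$
Levels are in natural units, so 1 dB equals $(\ln 10)/10$. We write $\delta=2/\alpha$ and study two models.

**Model B (Brownian mobility).** There is no shadowing, and $x(t)$ is a planar Brownian motion with generator $D\Delta$. Its density is $p_t(y)=(4\pi Dt)^{-1}e^{-\|y\|^2/4Dt}$. No BS is at the origin.

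**Model G (Gudmundson shadowing).** The user follows $x(t)=(vt,0)$, and no BS lies on this line. The $\xi_i$ are independent centered Gaussian processes with covariance $\sigma^2e^{-|t-t'|/\tau}$. Here $\tau=d_c/v$, and $d_c$ is the decorrelation distance. Thus, for independent standard Brownian motions $W_i$,
$$dX_i=a_i\,dt+\sigma\sqrt{2/\tau}\,dW_i,\qquad a_i=-\frac{\xi_i}{\tau}+\frac{\alpha v\cos\varphi_i}{r_i}, \tag{2}$$
where $\varphi_i$ is the angle between the velocity and the direction to BS $i$.

On a bounded time interval, the signals are continuous and only finitely many exceed any given level. In Model G this follows from the Borel–Cantelli lemma, because $n(r)=O(r^2)$ and $\mathbb E e^{\delta\max\xi_i}<\infty$. Hence $M(t)=\max_iX_i(t)$ is continuous.

A *policy* is a right-continuous process $b(t)$ of BS indices with finitely many jumps, or *handoffs*, in bounded intervals. Its serving signal is $Y(t)=X_{b(t)}(t)$. The *gain* of a handoff at time $t$ is $Y(t)-Y(t-)$.

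Fix $h>0$. BS $i$ is *admissible* at time $t$ if $X_i(t)\ge M(t)-h$. An *$h$-policy* always uses an admissible BS. A policy is *causal* if it is adapted to a filtration in which the driving Brownian motions remain Brownian motions. A causal policy may use the entire deployment, the user's position, all past signals, and randomization.

The *hysteresis rule* starts from the strongest BS and hands off to the strongest BS whenever $M-Y$ reaches $h$. By uniform continuity its handoffs do not accumulate, so it is a causal $h$-policy.

**Table I. Summary of Notations**

| Notation | Description |
|---|---|
| $M(t)$, $Y(t)$ | Strongest signal, serving signal |
| $N(T)$ | Number of handoffs in $(0,T]$ |
| $\Gamma(T)$ | Sum of their gains |
| $H=\lim_{T\to\infty}\mathbb EN(T)/T$ | Handoff rate |
| $\mathbb E[S]=1/H$ | Mean sojourn time |
| $N^*(T)$ | Pathwise minimum of $N(T)$ over all $h$-policies, causal or not |
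| $\kappa_B=2\pi\alpha\lambda D$ | Conserved rate in Model B |
| $\kappa_G=\delta\sigma^2/\tau=2\sigma^2v/(\alpha d_c)$ | Conserved rate in Model G |
| $\omega$, $\Lambda$ | $\delta^2\sigma^2$ and $\sum_k\lambda_k(B_kP_k)^\delta$ |

## III. Methodology of Analysis of Sojourn Time with Hysteresis

The analysis has four steps.

- **Step 1:** Balance the gains at handoffs against the drift of the serving signal.
- **Step 2:** Show that the mean drift does not depend on the policy.
- **Step 3:** Convert the total gain into a number of handoffs.
- **Step 4:** Treat noncausal policies through a local limit of the signals.

### A. Step 1 of Analysis

**Lemma 1.** *Let $dV_i=a_i\,dt+dm_i$, where the $m_i$ are continuous martingales with $d\langle m_i\rangle\le C\,dt$ for a common constant $C$. For a causal policy with handoff times $t_n$,*
$$\sum_{t_n\le T}\big[V_{b(t_n)}(t_n)-V_{b(t_n-)}(t_n)\big]=V_{b(T)}(T)-V_{b(0)}(0)-\int_0^Ta_{b(t)}(t)\,dt-m(T), \tag{3}$$
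*where $\mathbb Em(T)=0$ and $\mathbb Em(T)^2\le CT$.*

*Proof:* Split the change of $V_{b(t)}(t)$ into its jumps and its increments during sojourns. This gives (3) with $m(T)=\sum_i\int_0^T\mathbf 1\{b(t-)=i\}\,dm_i$. The integrands are predictable indicators of disjoint sets. The summands are therefore orthogonal martingales, and their second moments add up to at most $CT$. ∎

### B. Step 2 of Analysis

The law of $b(t)$ is unknown, even for the hysteresis rule. Section IV evaluates the drift term of (3) without it, using only the admissibility of the serving BS.

### C. Step 3 of Analysis

At a handoff of an $h$-policy, both BSs are admissible by continuity. Every gain therefore lies in $[-h,h]$, and
$$hN(T)\ge\Gamma(T),\quad\text{with equality for the hysteresis rule.} \tag{4}$$
A policy-independent value of $\mathbb E\Gamma(T)$ thus gives both the rate of the hysteresis rule and its optimality.

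### D. Step 4 of Analysis

Without causality, $m(T)$ need not have mean zero. We use instead that $N^*(T)$ is the least number of cuts that divide $[0,T]$ into closed intervals, each having a BS that is admissible throughout. Section V-C studies this covering problem on the time scale of a single sojourn.

## IV. Second Step of the Analysis: Drift of the Serving Signal

### A. Case I: Brownian Mobility

The function $\ln\|x-y_i\|$ is harmonic away from $y_i$. All the drift of $X_i$ is therefore concentrated at $y_i$, and near that point every $h$-policy must use BS $i$. The following proposition makes this precise.

**Proposition 1.** *In Model B, fix a nonempty deployment with $n(r)=O(r^2)$, and let $J(T)=\sum_i\int_0^Tp_t(y_i)\,dt$. Then $\mathbb E|M(T)|$ is finite, and it is $O(\ln T)$ as $T\to\infty$.*

*(a) If a causal $h$-policy has nonnegative gains or satisfies $\mathbb EN(T)<\infty$, then*
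$$\mathbb E\Gamma(T)=2\pi\alpha D\,J(T)+\mathbb E[Y(T)-Y(0)]. \tag{5}$$

*(b) Any causal policy that starts from the strongest BS and has nonnegative gains satisfies*
$$\mathbb E\Gamma(T)\le2\pi\alpha DJ(T)+\mathbb E[M(T)-M(0)].$$

*Proof:* See **Appendix A**. ∎

### B. Case II: Shadowing in a Poisson Deployment

A strong BS tends to have favorable shadowing, which then decays. Choosing among the admissible BSs can change this decay only by a limited amount. Define
$$\varepsilon=\sqrt{\frac\pi8}\,\frac h\sigma+\frac{\alpha^2d_c\sqrt\lambda}{\sigma^2}\,e^{-\sigma^2/2\alpha^2}\sinh\frac h\alpha. \tag{6}$$

**Proposition 2.** *In Model G with a Poisson deployment, let $I$ be any random index that is admissible at time $t$. Then $a_I(t)$ is integrable and $|\mathbb Ea_I(t)+\kappa_G|\le\varepsilon\kappa_G$.*

*Proof:* See **Appendix B**. ∎

### C. Case III: Strong Shadowing in a Regular Deployment

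**Proposition 3.** *In Model G, fix a regular deployment and $T$, and let $\sigma\to\infty$. Let the time $t\in[0,T]$ and the random index $I$ depend on $\sigma$, with $\mathbb E[M(t)-X_I(t)]=o(\sigma^2)$. Then*
$$\mathbb EM(t)=\Big(\frac\delta2+o(1)\Big)\sigma^2,\qquad\mathbb E|\xi_I(t)-\delta\sigma^2|=o(\sigma^2),\qquad\mathbb E|a_I(t)+\kappa_G|=o(\kappa_G).$$

*Proof:* See **Appendix C**. ∎

Since $t$ may depend on $\sigma$, these estimates are uniform on $[0,T]$.

## V. Main Results on Sojourn Time and Handoff Rate

### A. Exact Law and Optimality for Brownian Mobility

**Theorem 1.** *Consider Model B with any regular or stationary deployment and any $h>0$.*

*(a) Every causal $h$-policy with $\mathbb EN(T)<\infty$ for all $T$ satisfies $\mathbb E\Gamma(T)/T\to\kappa_B$. In a stationary deployment, $|\mathbb E\Gamma(T)-\kappa_BT|\le h$ for every $T$.*

*(b) The hysteresis rule has*
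$$H=\frac{2\pi\alpha\lambda D}{h},\qquad\mathbb E[S]=\frac{h}{2\pi\alpha\lambda D}. \tag{7}$$

*(c) Every causal $h$-policy satisfies $\liminf_{T\to\infty}\mathbb EN(T)/T\ge\kappa_B/h$.*

*(d) Every causal policy that starts from the strongest BS and has all gains at least $h$ satisfies $\limsup_{T\to\infty}\mathbb EN(T)/T\le\kappa_B/h$. This includes hysteresis with any time-to-trigger.*

*Proof:* For a regular deployment, write $p_t(r)$ for the value of $p_t$ at radius $r$. Then
$$\sum_ip_t(y_i)=\int_0^\infty\frac{n(r)}{\pi r^2}\,\big(-\pi r^2p_t'(r)\big)\,dr.$$
The factor in parentheses is a probability density whose mass moves to infinity as $t\to\infty$. Hence the sum tends to $\lambda$, and so does $J(T)/T$. The boundary terms in Proposition 1 are $O(\ln T)$.

For a stationary deployment, apply Proposition 1 conditionally on the deployment. Campbell's formula gives $\mathbb EJ(T)=\lambda T$. Let $\varrho(t)$ be the distance from the user to the nearest BS. By (1),
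$$|M(T)-M(0)|\le\alpha\|x(T)\|\big(\varrho(0)^{-1}+\varrho(T)^{-1}\big).$$
The right side is integrable, because $\mathbb P(\varrho(t)<r\mid x)\le\pi\lambda r^2$. The variables $M(T)$ and $M(0)$ have the same law. Truncating both to $[-n,n]$ and letting $n\to\infty$ gives
$$\mathbb E[M(T)-M(0)]=0. \tag{8}$$
For an $h$-policy, it follows that $|\mathbb E[Y(T)-Y(0)]|\le h$.

Now (5) gives (a), and shows that $\mathbb EN(T)<\infty$ for the hysteresis rule. Parts (b) and (c) follow from (4), since (c) is trivial when some $\mathbb EN(T)$ is infinite. Part (d) follows from Proposition 1(b). ∎

The upper bound also holds for motion along straight flights of any length.

**Corollary 1.** *In a stationary deployment without shadowing, let the user take i.i.d. isotropic steps of random length $\ell$, with $\mathbb E\ell^2<\infty$. Suppose that a policy starts from the strongest BS, acts at the waypoints without knowing future steps, and has all gains at least $h$. Then the mean number of handoffs in $n$ steps is at most $n\pi\alpha\lambda\,\mathbb E[\ell^2]/(2h)$.*

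*Proof:* The average of $\ln\|x-y\|$ over a circle of radius $\ell$, centered at distance $r$ from $y$, is $\ln\max\{r,\ell\}$. Given the past and $\ell$, one step therefore lowers the serving signal by $\alpha\ln^+(\ell/r_b)$ on average. This is at most $\alpha\sum_i\ln^+(\ell/r_i)$, whose mean is $\pi\alpha\lambda\mathbb E[\ell^2]/2$ by Campbell's formula. The total gain is at most $M(n)-M(0)$ plus the sum of the decreases during the steps. The argument for (8) gives $\mathbb E[M(n)-M(0)]=0$. ∎

### B. Handoff Rate and Optimality under Shadowing

**Theorem 2.** *Consider Model G.*

*(a) In a Poisson deployment, for all parameter values, every causal $h$-policy satisfies $|\mathbb E\Gamma(T)-\kappa_GT|\le\varepsilon\kappa_GT+h$. In particular, the hysteresis rule satisfies*
$$(1-\varepsilon)\frac{\kappa_GT}{h}-1\le\mathbb EN(T)\le(1+\varepsilon)\frac{\kappa_GT}{h}+1, \tag{9}$$
*and the lower bound holds for every causal $h$-policy.*

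*(b) Fix a regular deployment, $h$ and $T$, and let $\sigma\to\infty$. Every family of causal policies with $\sup_{t\le T}\mathbb E[M(t)-Y(t)]=o(\sigma^2)$ satisfies $\mathbb E\Gamma(T)\sim\kappa_GT$. In particular,*
$$\mathbb EN(T)\sim\frac{2\sigma^2vT}{\alpha d_ch} \tag{10}$$
*holds both for the hysteresis rule and for the infimum of $\mathbb EN(T)$ over causal $h$-policies.*

*Proof:* Lemma 1 with $V_i=X_i$ gives
$$\mathbb E\Gamma(T)=\mathbb E[Y(T)-Y(0)]-\int_0^T\mathbb Ea_{b(t)}(t)\,dt.$$
In case (a), $M(t)$ has a Gumbel law that does not depend on $t$ (Appendix B). The first term is thus at most $h$ in absolute value, and Proposition 2 controls the second. In case (b), Proposition 3 shows that the first term is $o(\sigma^2)$ and that the integrand is $-(1+o(1))\kappa_G$ uniformly. The statements about $N(T)$ follow from (4). ∎

Thus $\alpha d_ch/(2\sigma^2v)$ is the leading term of the mean sojourn time in a Poisson network, both as $h\to0$ and as $\sigma\to\infty$.

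### C. Value of Prediction and Distribution of Sojourn Time

A policy that knows the future can pick a BS that will stay admissible for a long time. The next theorem bounds the resulting advantage.

**Theorem 3.** *In Model G, fix a regular deployment and $T$. For every $h>0$,*
$$\liminf_{\sigma\to\infty}\frac{\mathbb EN^*(T)}{\kappa_GT/h}\ \ge\ \max\Big\{e^{-2h/\alpha},\frac14\Big\}. \tag{11}$$
*The constant $1/4$ is best possible:*
$$\lim_{h\to\infty}\ \limsup_{\sigma\to\infty}\frac{\mathbb EN^*(T)}{\kappa_GT/h}=\frac14. \tag{12}$$

*Proof:* See **Appendix E**. ∎

By (10), the denominator is asymptotically the mean number of handoffs of the hysteresis rule. So (11) is also tight as $h\to0$.

The proof uses a local limit. A *window* is a time interval $[t,t+L/(2\delta\kappa_G)]$ with $L$ fixed. On it, define
$$A_i(s)=\delta X_i\Big(t+\frac{s}{2\delta\kappa_G}\Big)-\frac\omega2-\ln(\pi\Lambda),\qquad0\le s\le L. \tag{13}$$
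The margin becomes $\eta=\delta h$. Let $V(s)=W(s)-s/2$, where $W$ is a standard Brownian motion. Let $\Pi$ be the Poisson process of paths $z+V(\cdot)$, where the starting points $z$ have intensity $e^{-z}dz$ and carry independent copies of $V$.

**Proposition 4.** *Fix a regular deployment, $L$ and $a\in\mathbb R$. Let $\sigma\to\infty$, with $t\in[0,T]$ allowed to depend on $\sigma$. The paths $A_i$ with $\max A_i>-a$ converge in law, as a finite point process on $C[0,L]$, to the paths of $\Pi$ with maximum above $-a$.*

*Proof:* See **Appendix D**. ∎

By Skorokhod's representation, we may assume that these finitely many paths converge uniformly. With probability tending to one as $a\to\infty$, the upper envelope of $\Pi$ exceeds $-a+\eta+1$ on $[0,L]$. On that event, the omitted paths are never admissible for large $\sigma$. We use this coupling below.

**Theorem 4.** *In Model G, fix a regular deployment, $h$ and $L$. Multiply the handoff times of the hysteresis rule by $2\delta\kappa_G$. As $\sigma\to\infty$, those in $[0,L]$ converge jointly in law to the handoff times of the hysteresis rule with margin $2h/\alpha$ applied to $\Pi$.*

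*Proof:* Almost surely, $\Pi$ has the following properties.

- The initial maximizer is unique, and there is no handoff at time $L$.
- Each handoff has a unique target. Indeed, for distinct $i,j,k$, the pair $(A_j-A_i,A_k-A_i)$ is a nondegenerate planar Brownian motion, so it never hits $(\eta,\eta)$.
- The target's lead over the previous path exceeds $\eta$ at times arbitrarily soon after each handoff, by the strong Markov property.

Under these conditions, induction on the handoffs shows that uniform convergence of the paths makes each handoff time converge and each target eventually agree. Proposition 4 completes the proof. ∎

### D. Effect of Network Parameters

In the boundary-crossing model of [3], the mean sojourn time scales as $\lambda^{-1/2}$ and depends on the powers and biases. Both of our laws behave differently.

In Model B, the mean sojourn time scales as $\lambda^{-1}$. Moving the BSs or changing their powers and biases cannot alter the total handoff rate at a given density. Under strong shadowing, even the density drops out, and the rescaled sojourn times depend only on $2h/\alpha$. In both cases, a causal policy can double the best attainable mean sojourn time only by doubling the tolerated loss in dB.

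## VI. Numerical Examples

The following values are evaluations of the formulas, not simulations. Take $\alpha=4$ and a margin of 3 dB.

In Model B, let $\lambda=50\ \mathrm{km}^{-2}$ and $D=10\ \mathrm{m^2/s}$. Then (7) gives $\mathbb E[S]=55$ s for hexagonal, Poisson and clustered networks alike.

In Model G, let $\sigma$ be 8 dB, $d_c=50$ m and $\lambda=5\ \mathrm{km}^{-2}$. The leading term gives one handoff per 20.4 m. For a Poisson deployment $\varepsilon<0.32$, so (9) places the true long-run value between 15 m and 30 m. For comparison, the mean chord length of a single-tier Poisson network of this density is 351 m. The short distance reflects the requirement to track unfiltered shadowing to within 3 dB at all times.

Finally, $e^{-2h/\alpha}>0.70$ at this margin. Under strong shadowing, no predictor can therefore remove 30% of the handoffs while keeping the same guarantee.

## VII. Conclusion

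A conservation law determines the handoff rate under hysteresis without requiring the distribution of the serving BS. It also shows that the standard rule minimizes the handoff rate among causal policies that stay within $h$ of the strongest signal. Both results are exact for Brownian mobility and asymptotically exact under strong shadowing. In the latter regime, prediction gains at most a factor of four.

The optimality proved here concerns a guarantee that holds at all times, and does not address average throughput. A closed form for straight-line motion with hysteresis and no shadowing remains open.

## Appendix A: Proof of Proposition 1

We have $M\ge X_1$, so $\mathbb EM(T)^-$ is finite and $O(\ln T)$. Also $M^+\le\sum_iX_i^+$. As a function of position, $X_i^+$ has integral at most $C$ and vanishes beyond a distance $R_0$ from $y_i$, uniformly in $i$. Hence
$$\mathbb EM(T)^+\le C\sum_i\sup_{\|x-y_i\|\le R_0}p_T(x).$$
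Since $n(r)=O(r^2)$, this is finite for $T>0$ and bounded for $T\ge1$.

Choose a nondecreasing concave $C^2$ function $f_0$ that equals $z$ for $z\le0$ and is constant for $z\ge1$. For $n\ge0$, put
$$f_n(z)=n+f_0(z-n),\qquad F_{i,n}(x)=f_n(u_i-\alpha\ln\|x-y_i\|).$$
Each $F_{i,n}$ is $C^2$ on the whole plane. For fixed $n$, its gradient and Laplacian are bounded uniformly in $i$. With $r=\|x-y_i\|$, harmonicity of the logarithm gives
$$\Delta F_{i,n}(x)=\frac{\alpha^2}{r^2}f_n''(u_i-\alpha\ln r)=:-2\pi\alpha\,\rho_{i,n}(x).$$
Here $\rho_{i,n}\ge0$, and polar coordinates give $\int\rho_{i,n}=-\int f_n''(z)\,dz=1$. The support of $\rho_{i,n}$ lies within distance $e^{(u_i-n)/\alpha}$ of $y_i$.

Apply Itô's formula and Lemma 1 to $V_i=F_{i,n}(x(t))$:
$$\begin{aligned}\mathbb E\sum_{t_j\le T}\big[f_n(Y(t_j))-f_n(Y(t_j-))\big]&=\mathbb E\big[f_n(Y(T))-f_n(Y(0))\big]\\&\quad+2\pi\alpha D\sum_i\mathbb E\int_0^T\mathbf 1\{b(t)=i\}\rho_{i,n}(x(t))\,dt.\end{aligned}\tag{A.1}$$

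We let $n\to\infty$ in each term. Since $0\le f_n'\uparrow1$, the left side tends to $\mathbb E\Gamma(T)$. This uses monotone convergence if the gains are nonnegative, and domination by $hN(T)$ otherwise. The first term on the right tends to $\mathbb E[Y(T)-Y(0)]$, because $|f_n(z)|\le|z|$ and $|Y-M|\le h$.

For the last term, fix $i$. Near $y_i$, the other signals are bounded above while $X_i$ tends to infinity. For large $n$, BS $i$ is thus the only admissible BS on the support of $\rho_{i,n}$, and the indicator can be dropped. The $i$-th summand is then $\int\rho_{i,n}g_T$, where $g_T=\int_0^Tp_t\,dt$. It tends to $g_T(y_i)$, since $g_T$ is continuous away from the origin.

For large $n$, every support has radius at most $\frac12\min_j\|y_j\|$. As $g_T$ is radially decreasing, the $i$-th summand is then at most $g_T(y_i/2)$, which is summable in $i$. Dominated convergence proves (a).

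For (b), bound $f_n(Y(T))$ by $f_n(M(T))$ and the indicator by one before taking expectations in (3). Then pass to the limit in the same way. ∎

## Appendix B: Proof of Proposition 2

Fix $t$ and put
$$Z_i=\pi\Lambda e^{\omega/2-\delta X_i}=\pi\Lambda r_i^2e^{\omega/2-\delta(u_i+\xi_i)}.$$
The points $(k,r,\varphi,\xi)$ form a PPP with intensity $\lambda_k\,r\,dr\,d\varphi\,\mathcal N(0,\sigma^2)(d\xi)$. Changing variables from $r$ to $Z$ turns this into
$$dZ\times\frac{\lambda_k(B_kP_k)^\delta}{\Lambda}\times\frac{d\varphi}{2\pi}\times\mathcal N(\delta\sigma^2,\sigma^2)(d\xi). \tag{B.1}$$
So the $Z_i$ form a unit-rate PPP on $(0,\infty)$, with tier, angle and shadowing as independent marks. In particular, $M(t)$ has a Gumbel law.

Let $p=e^{-\delta h}$. BS $i$ is admissible exactly when $pZ_i\le\min_jZ_j$. Let $\nu$ be the number of admissible BSs. Given $\min_jZ_j=z$, the variable $\nu-1$ is Poisson with mean $(1/p-1)z$. Therefore $\mathbb P(\nu=n)=p(1-p)^{n-1}$.

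*Shadowing term.* Write $\xi_i=\delta\sigma^2+\sigma g_i$. Given the $Z_i$, the $g_i$ are independent standard normal variables. Let $\Psi$ and $\psi$ be their distribution function and density, and let $g^*$ be the largest admissible $g_i$. By symmetry, $|\mathbb Eg_I|\le\mathbb Eg^*$.

The distribution function of $g^*$ is $p\Psi/(1-(1-p)\Psi)$. With $\mathcal L=\ln(\Psi/(1-\Psi))$, this says that $\mathcal L(g^*)$ has the law of $\mathcal L(g)+\delta h$, where $g$ is standard normal.

A square contains its inscribed disc, so $(2\Psi(x)-1)^2\ge1-e^{-x^2/2}$. Equivalently, $4\Psi(1-\Psi)\le e^{-x^2/2}$. Hence $\mathcal L'=\psi/(\Psi(1-\Psi))\ge\sqrt{8/\pi}$, which gives $\mathbb Eg^*\le\sqrt{\pi/8}\,\delta h$. Thus
$$\Big|\frac{\mathbb E\xi_I}{\tau}-\kappa_G\Big|\le\sqrt{\frac\pi8}\,\frac h\sigma\,\kappa_G. \tag{B.2}$$

*Path-loss term.* Under (B.1), $\mathbb Ee^{-\delta\xi/2}=e^{-3\omega/8}$ and $\mathbb Ee^{-\delta u/2}\le(\mathbb Ee^{-\delta u})^{1/2}=\sqrt{\lambda/\Lambda}$. Consequently,
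$$\mathbb E[r^{-1}\mid Z]\le\sqrt{\pi\lambda/Z}\;e^{-\omega/8}.$$
On $\{\nu=1\}$ the index is forced, so $\cos\varphi_I/r_I$ contributes mean zero. On $\{\nu\ge2\}$, bound $\pm\cos\varphi_I/r_I$ by the sum of $(\pm\cos\varphi_i)^+/r_i$ over admissible $i$. Note that $\mathbb E(\pm\cos\varphi)^+=1/\pi$.

A point added at $z$ is admissible with probability $e^{-pz}$. It is the only admissible point with probability $e^{-z/p}$. The Mecke formula [21] gives
$$\mathbb E\Big[\mathbf 1\{\nu\ge2\}\sum_{i\text{ admissible}}Z_i^{-1/2}\Big]=\int_0^\infty\frac{e^{-pz}-e^{-z/p}}{\sqrt z}\,dz=2\sqrt\pi\sinh\frac h\alpha.$$
Therefore
$$\Big|\mathbb E\frac{\alpha v\cos\varphi_I}{r_I}\Big|\le2\alpha v\sqrt\lambda\,e^{-\omega/8}\sinh\frac h\alpha.$$
This is $\kappa_G$ times the second term of (6). Adding (B.2) completes the proof. ∎

## Appendix C: Proof of Proposition 3

There are $n\sim\pi\lambda R^2$ BSs within distance $R=e^{\omega/4}$ of $x(t)$. The maximum of $n$ independent standard normal variables has mean $(1+o(1))\sqrt{2\ln n}$. Hence
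$$\mathbb EM(t)\ge\min_iu_i-\alpha\ln R+(1+o(1))\sigma\sqrt{2\ln n}=\Big(\frac\delta2+o(1)\Big)\sigma^2. \tag{C.1}$$

On $[0,T]$, all distances $r_i$ are at least some $r_0>0$. For $\beta>\delta$, the sums $\sum_ie^{\beta u_i}r_i^{-\alpha\beta}$ are therefore bounded by a constant $C_\beta$. For $\gamma\ge0$,
$$e^{\beta X_I+\gamma|\xi_I-\delta\sigma^2|}\le\sum_\pm\sum_ie^{\beta X_i\pm\gamma(\xi_i-\delta\sigma^2)}.$$
Taking expectations and using Jensen's inequality gives
$$\beta\,\mathbb EX_I+\gamma\,\mathbb E|\xi_I-\delta\sigma^2|\le\ln(2C_\beta)+\sigma^2\Big(\frac{\beta^2}2+\gamma(\beta-\delta)+\frac{\gamma^2}2\Big). \tag{C.2}$$
Take $\gamma=0$, let $I$ be the strongest BS, and let $\beta\downarrow\delta$. Together with (C.1), this proves the first claim.

For the given $I$, (C.1) implies $\mathbb EX_I\ge(\delta/2-o(1))\sigma^2$. So for $\gamma>0$, (C.2) yields
$$\limsup_{\sigma\to\infty}\frac{\mathbb E|\xi_I-\delta\sigma^2|}{\sigma^2}\le(\beta-\delta)\Big(\frac{\beta}{2\gamma}+1\Big)+\frac\gamma2.$$
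Letting $\beta\downarrow\delta$ and then $\gamma\downarrow0$ proves the second claim. The third follows from (2), whose path-loss term is bounded by $\alpha v/r_0$. ∎

## Appendix D: Proof of Proposition 4

Freeze the distances at their values at time $t$. This changes every path in (13) by $O(\sigma^{-2})$, uniformly in $i$. The limit has no path with maximum exactly $-a$, so it suffices to treat the frozen paths, for every $a$. They are
$$\zeta_i+\delta u_i-\ln(\pi\Lambda r_i^2),$$
where the $\zeta_i$ are independent copies of $\zeta(s)=\delta\xi(t+s/(2\delta\kappa_G))-\omega/2$.

Solving the Ornstein–Uhlenbeck equation gives
$$\zeta(s)-\zeta(0)=-(1-e^{-s/2\omega})\,\delta\xi(t)+\int_0^se^{-(s-s')/2\omega}\,dW(s'),$$
with $W$ independent of $\xi(t)$. Tilt the law by a density proportional to $e^{c\zeta(0)}$, where $c\in\{1/2,1\}$. Then $\delta\xi(t)$ becomes $\mathcal N(c\omega,\omega)$, and $W$ is unchanged.

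Integration by parts shows that the stochastic integral is bounded by $2\max|W|$ and tends uniformly to $W$. Under the tilted law, $\zeta-\zeta(0)$ therefore converges to $W(s)-cs/2$, and each exponential moment of its supremum stays bounded. Since $\mathbb Ee^{\zeta(0)}=1$ and $\mathbb Ee^{\zeta(0)/2}=e^{-\omega/8}$, we obtain
$$\mathbb Ee^{\max\zeta}=O(1),\qquad\mathbb Ee^{\max\zeta/2}\to0. \tag{D.1}$$

Let $F$ be a bounded 1-Lipschitz function on $C[0,L]$ that vanishes on paths with maximum at most $-a$. For a tier with $u=\ln(B_kP_k)$, consider
$$r\mapsto F\big(\zeta+\delta u-\ln(\pi\Lambda r^2)\big).$$
Its derivative is bounded by $2/r$. It vanishes for $r\ge R$, where $R=C_0e^{\max\zeta/2}$ and $C_0$ does not depend on $\sigma$.

Let $n_k(r)$ count the tier-$k$ BSs within distance $r$ of $x(t)$. It vanishes for $r<r_0$. By regularity, for each $\epsilon>0$ there is a constant $C$ such that
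$$|n_k(r)-\pi\lambda_kr^2|\le\epsilon r^2+Cr\qquad(r>0,\ t\le T).$$
Integrating by parts, we may replace $dn_k(r)$ by $2\pi\lambda_kr\,dr$ in the mean of $\sum_iF(A_i)$. The error per tier is at most $\epsilon\,\mathbb ER^2+2C\,\mathbb ER$. By (D.1), this is negligible when $\sigma\to\infty$ and then $\epsilon\to0$.

After summing over tiers and changing variables, the main term is
$$\mathbb E\Big[e^{\zeta(0)}\int F\big(z+\zeta-\zeta(0)\big)e^{-z}\,dz\Big]\longrightarrow\mathbb E\int F(z+V)\,e^{-z}\,dz.$$
The limit uses the tilt $c=1$ and uniform integrability, since the inner integral is at most $\|F\|_\infty e^{a+\max(\zeta-\zeta(0))}$.

This holds for all $a$ and $F$, so the mean measures restricted to $\{\max>-a\}$ converge weakly. The paths are independent, and each belongs to this set with probability at most $\mathbb P(R\ge r_0)\to0$. The Poisson limit theorem for independent rare points completes the proof. ∎

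## Appendix E: Proof of Theorem 3

Since $\mathbb Ee^{V(s)}=1$, the values of $\Pi$ at any fixed time form a PPP with intensity $e^{-x}dx$. Thus
$$\mathbb P(\text{all paths of }\Pi\text{ are below }x\text{ at time }s)=\exp(-e^{-x}). \tag{E.1}$$

Let $N^*_\Pi(L)$ be the least number of cuts for $\Pi$ on $[0,L]$ with margin $\eta$. The least number of cuts is lower semicontinuous under uniform convergence of finitely many paths. Indeed, along a subsequence the chosen indices are constant and the cut points converge, and admissibility is a closed condition.

The interval $[0,T]$ contains $(1+o(1))2\delta\kappa_GT/L$ nonoverlapping windows, and $N^*(T)$ is at least the sum of their least numbers of cuts. Proposition 4 and Fatou's lemma give, for every $L$,
$$\liminf_{\sigma\to\infty}\frac{\mathbb EN^*(T)}{\kappa_GT/h}\ge\frac{2\eta}{L}\,\mathbb EN^*_\Pi(L). \tag{E.2}$$

### 1) The bound $e^{-\eta}$

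Fix $\eta'>\eta$. Call $s\in(0,L]$ *marked* if there are paths $A_i,A_j$ of $\Pi$ such that $A_j-A_i$ completes an upcrossing of $[-\eta',\eta']$ at time $s$, while all other paths are below $A_i(s)$. At such a time, $A_j$ is the only admissible path.

There must be a cut strictly between any two marked times $s<s'$. This is clear if their leading paths differ. Suppose that both have leader $A_j$. At time $s$ it leads every other path by at least $\eta'$, so the upcrossing completed at $s'$ began after $s$. When it began, $A_j$ was inadmissible. Hence $N^*_\Pi(L)$ is at least the number of marked times minus one.

We count marked times with the two-point Mecke formula. For an ordered pair, put $Q=(A_i+A_j)/2$ and $U=A_j-A_i$. Their initial values have intensity $e^{-2Q(0)}dQ(0)\,dU(0)$. Their increments are independent Brownian motions: $Q$ has drift $-1/2$ and variance rate $1/2$, while $U$ has no drift and variance rate $2$. In particular, $\mathbb Ee^{2(Q(s)-Q(0))}=1$.

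Condition on $U$. At an upcrossing time $s$, we have $A_i(s)=Q(s)-\eta'/2$. By (E.1), each upcrossing contributes
$$\int e^{-2Q(0)}\,\mathbb E\exp\big(-e^{-Q(s)+\eta'/2}\big)\,dQ(0)=e^{-\eta'}\int e^{-2x}\exp(-e^{-x})\,dx=e^{-\eta'}.$$

Let $U(0)=x$. By symmetry and the strong Markov property, the end of the $n$-th upcrossing is distributed as the passage time of $\sqrt2W$ to the level $|x+\eta'|+(4n-2)\eta'$. Put $\mu=\max_{[0,L]}\sqrt2W$, so that $\mathbb E\mu^2=2L$. The mean number of upcrossings, integrated over $x$, is
$$2\,\mathbb E\sum_{n\ge1}\big(\mu-(4n-2)\eta'\big)^+\ \ge\ \mathbb E\Big[\frac{\mu^2}{4\eta'}-\eta'\Big]=\frac{L}{2\eta'}-\eta'.$$
The inequality holds pointwise: twice the sum is the linear interpolation of the convex function in brackets at the points $(4n-2)\eta'$, $n\ge0$. Therefore
$$\mathbb EN^*_\Pi(L)\ge e^{-\eta'}\Big(\frac L{2\eta'}-\eta'\Big)-1.$$
Insert this in (E.2), let $L\to\infty$, and then let $\eta'\downarrow\eta$.

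### 2) The bound $1/4$

By part 1, we may assume $\eta\ge\ln4$. Let $q(L)=\mathbb Ee^{\min_{[0,L]}V}$, $c=\sqrt L/2$ and $\bar\Psi=1-\Psi$. The reflection formula for Brownian motion with drift reads
$$\mathbb P(\min V<-x)=\bar\Psi\Big(\frac x{2c}-c\Big)+e^x\,\bar\Psi\Big(\frac x{2c}+c\Big).$$
Its integral against $e^{-x}dx$ on $(0,\infty)$ is $1-q(L)$. This gives
$$q(L)=2(1+c^2)\bar\Psi(c)-2c\psi(c)=e^{-c^2/2}\sqrt{\frac2\pi}\int_0^\infty y^2e^{-cy-y^2/2}\,dy. \tag{E.3}$$

A path that is admissible on all of $[0,L]$ is admissible at the time of its own minimum. By the Mecke formula and (E.1), the mean number of such paths is at most
$$\mathbb E\int e^{-z}\exp\big(-e^{-z-\min V-\eta}\big)\,dz=e^\eta q(L).$$
If there is no such path, a cut is needed. Hence $\mathbb EN^*_\Pi(L)\ge1-e^\eta q(L)$.

Choose $L=8\eta-4$. Then $1+c^2=2\eta$ and $c>1.3$. Using $e^{-y^2/2}\le e^{1/2-y}$ in (E.3), we get
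$$2\eta\,e^\eta q(L)\le2e\sqrt{\frac2\pi}\;\frac{1+c^2}{(1+c)^3}.$$
The right side decreases in $c$ and is below $0.96$ at $c=1.3$. So $\mathbb EN^*_\Pi(L)\ge1-1/(2\eta)$, and the right side of (E.2) is at least $(2\eta-1)/(8\eta-4)=1/4$. This proves (11).

### 3) Sharpness

Fix $\epsilon\in(0,1/2)$ and take $L=8(1-2\epsilon)\eta$. Call a window *good* if some path stays above $-(1-\epsilon)\eta$ and all paths stay below $\epsilon\eta$. In a good window, one BS is admissible throughout.

In $\Pi$, the number of paths that stay above $-(1-\epsilon)\eta$ is Poisson with mean $e^{(1-\epsilon)\eta}q(L)$. By (E.3), $q(L)$ is of order $L^{-3/2}e^{-L/8}$, so this mean tends to infinity with $\eta$.

The mean number of paths that reach $\epsilon\eta$ is $e^{-\epsilon\eta}\,\mathbb Ee^{\max V}$. Splitting $[0,L]$ into unit intervals and using $\mathbb Ee^{V(n)}=1$ gives $\mathbb Ee^{\max V}=O(L)$, so this mean tends to zero. By Proposition 4, there is a function $\theta(\eta)\to0$ such that $\limsup_{\sigma}\mathbb P(\text{not good})\le\theta(\eta)$, uniformly in the position of the window.

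For a window $w=[t',t'']$, let $N_w$ count the handoffs of the hysteresis rule restarted from the strongest BS at $t'$. Lemma 1 gives
$$hN_w\le M(t'')-M(t')+\kappa_G|w|+\int_w|a_{b(t)}+\kappa_G|\,dt+|m_w|. \tag{E.4}$$
Here $\delta\kappa_G|w|=L/2$ and $\delta\,\mathbb E|m_w|\le\sqrt L$. The integral has mean $o(1)$ by Proposition 3.

Let $j$ be the strongest BS at $t''$, and put $\rho=e^{-|w|/\tau}$. We can write $\xi_i(t')=\rho\,\xi_i(t'')+\sigma\sqrt{1-\rho^2}\,g_i$, where the $g_i$ are standard normal and independent of all the signals at $t''$. Then
$$M(t'')-M(t')\le X_j(t'')-X_j(t')\le\kappa_G|w|+\frac{|w|}\tau\,|\xi_j(t'')-\delta\sigma^2|+\frac{\sqrt L}{\delta}|g_j|+O(|w|).$$
Combine this with (E.4) and Proposition 3. We obtain $\eta N_w\le L+R_w$, where $R_w\ge0$ and $\mathbb ER_w\le2\sqrt L+o(1)$. Since $L\le8\eta$,
$$\limsup_{\sigma\to\infty}\mathbb E\big[N_w\mathbf 1\{w\text{ not good}\}\big]\le8\theta(\eta)+2\sqrt{8/\eta},$$
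uniformly in the position of $w$.

Cover $[0,T]$ by consecutive windows. Use a single BS in each good window and the restarted hysteresis rule in the others. Each window boundary costs at most one further handoff. Hence
$$\limsup_{\sigma\to\infty}\frac{\mathbb EN^*(T)}{\kappa_GT/h}\le\frac{1+8\theta(\eta)+2\sqrt{8/\eta}}{4(1-2\epsilon)}.$$
Let $\eta\to\infty$ and then $\epsilon\to0$. Together with (11), this proves (12). ∎
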